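# Exact law for the distinct nodes visited by random walkers on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The territory explored by a group of random walkers measures how well they search a network. On scale-free networks of $N$ nodes, simulations suggest that the fraction of nodes missed by $W$ walkers in $t$ steps is a stretched exponential in $x=Wt/N$, with a network-dependent exponent. In this work, the limiting law is derived rigorously, from the first step to the cover time, for preferential attachment networks with at least two edges per new node and for configuration models with minimum degree at least three. For large $x$ it equals $x^{\sigma}\exp[-ax-\sqrt{x}\,\Phi(\log x)]$ up to a bounded factor, where $a$ and $\sigma$ are explicit and $\Phi$ is positive and periodic. The stretching exponent is thus $1/2$ for every degree exponent $\gamma>2$. It follows that the cover time lies below its known leading term by an amount of order $N\sqrt{\log N}/W$, and has Gumbel fluctuations of order $N/W$.

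---

Random walks are the simplest description of undirected exploration, and on networks they underlie many methods of search, sampling and ranking [1]. When several walkers move at once, two basic questions arise: how many distinct nodes have they seen by a given time, and when do they reach the last one?

On lattices, the number of distinct sites was studied for one walker in Ref. [2] and for many in Ref. [3]. For one walker on a random graph, its mean was computed by the cavity method in Ref. [4]. Kumar and Santhanam [5] simulated $W$ walkers on scale-free networks and found that the unvisited fraction $s_W(t)$ depends only on $x=Wt/N$. They proposed the form $s_W\approx\exp(-Ax^\beta)$, with fitted exponents between 0.58 and 0.88, and the resulting relation $\log s_{W_2}=(W_2/W_1)^\beta\log s_{W_1}$.

Rigorous results are available on two time scales. For fixed $x$, Dereich [6] describes the trace of one stationary walker through the local limit of the graph, under mixing and coupling hypotheses. At the cover time $t_{cov}$, the leading term $a^{-1}N\log N$ was found by Cooper and Frieze for the Barabási–Albert (BA) network [7], and by Abdullah, Cooper and Frieze for a class of prescribed degree sequences [8]. Recently, the leading term was obtained for preferential attachment trees [9]. Hartung and Klippel [10] proved a Gumbel law on random *regular* graphs, for a fixed number of walkers, with no term between $N\log N$ and $N$.

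To our knowledge, neither the late-time form of $s_W$ nor any correction to $t_{cov}$ has been established for the scale-free networks treated here. In this work both are obtained, for up to $N^{1-\epsilon}$ walkers with arbitrary starting nodes.

Two network models are considered, and an integer $m\ge2$ is fixed throughout.

- The preferential attachment (PA) network starts with $m$ edges pointing from node 2 to node 1. Each node $n=3,\dots,N$ sends $m$ edges, one after another, to older nodes chosen with probability proportional to current degree plus $\delta$, where $\delta>-m$. The degree exponent is $\gamma=3+\delta/m$, and $\delta=0$ is the BA network.
- In the configuration model (CM), the degrees are independent with a law $P(k)$ that has a finite moment of some order above 1. The smallest degree is $m+1$, with $0<P(m+1)<1$. Half-edges are paired uniformly, after adding one if their number is odd.

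Multiple edges and loops are retained. The degree of $v$ is $k_v$, and $\bar k$ is the limiting mean degree. At each step, each walker independently crosses a uniformly chosen edge at its node, ignoring directions. We write $s_W(t)$ for the random fraction of nodes that no walker has visited by step $t$.

Each model has a limiting rooted tree. For CM, the root has $k$ children with probability $P(k)$, and every other node has $k-1$ children with probability $kP(k)/\bar k$.

For PA it is the Pólya-point tree [11], in the following form. Put $\alpha=m+\delta$ and $\theta=m/(m+\alpha)$. A node with birth time $b$ and initial weight $w$ acquires *young* children during $(b,1]$. When it has $j$ of them, the next is born at rate $\theta(w+j)/s$ at time $s$. Each of its *old* children has birth time $bU^{1/(1-\theta)}$, with an independent uniform $U\in(0,1)$. The three types of node are as follows.

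- The root has a uniform birth time, weight $\alpha$ and $m$ old children.
- An old child has weight $\alpha+1$ and $m$ old children.
- A young child has weight $\alpha$ and $m-1$ old children.

Let $C$ be the conductance from the root to infinity when each edge is a unit resistor, and define
$$F(x)=\mathbb E\,e^{-xC/\bar k}.\tag{1}$$

The first result is that, with the constants of Table I,
$$\boxed{F(x)\asymp x^{\sigma}\exp\!\big[-ax-\sqrt x\,\Phi(\log x)\big]\qquad(x\ge1).}\tag{2}$$
Here $\asymp$ means that the ratio lies between two positive constants. The function $\Phi$ depends on the model. It is strictly positive and Lipschitz, and has period $2\log m$.

| Network | $C_*$ | $a=C_*/\bar k$ | $\sigma$ |
|---|---|---|---|
| PA, including BA | $m-1$ | $(m-1)/(2m)$ | $1/[2(m-1)]$ |
| CM | $(m^2-1)/m$ | $(m^2-1)/(m\bar k)$ | $0$ |

*Table I. The lower edge $C_*$ of the distribution of $C$, and the constants in Eq. (2).*

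The second result is that $F$ describes the finite network until the last node is reached. Fix $\epsilon>0$, and let $t$ and $1\le W\le N^{1-\epsilon}$ depend on $N$. The starting nodes are arbitrary: they may coincide and may depend on the network. Put $\mu=NF(Wt/N)$. Then, as $N\to\infty$,
$$\boxed{\begin{aligned}&s_W(t)/F(Wt/N)\to1\ \text{ in probability}&&\text{if }\mu\to\infty,\\&Ns_W(t)\to\mathrm{Poisson}(\mu_0)\ \text{ in law}&&\text{if }\mu\to\mu_0\in(0,\infty).\end{aligned}}\tag{3}$$
For one walker and fixed $x$, this agrees with the local picture of Refs. [4,6]. The new content is that the relative error vanishes even when $F$ is nearly as small as $1/N$.

The cover time follows from these two results. Define $x_N$ by $NF(x_N)=1$. The function $-\log F$ is concave, so by Eq. (2) its slope tends to $a$, and $NF(x_N+y/a)\to e^{-y}$. Equation (3) then gives
$$\mathbb P\big(Wt_{cov}/N\le x_N+y/a\big)\to\exp(-e^{-y}).\tag{4}$$
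With $z=a^{-1}\log N$, Eq. (2) gives $x_N=z+O(\sqrt z)$. Over this range $\sqrt x\,\Phi(\log x)$ changes by $O(1)$, and hence
$$a\,x_N=\log N-\sqrt z\,\Phi(\log z)+\sigma\log\log N+O(1).\tag{5}$$
The first term is that of Refs. [7,8]. The second is absent on regular graphs [10].

The relation between different numbers of walkers also follows. If $W_2/W_1\to\rho>1$ and $W_1t/N\to x\in(0,\infty)$, then
$$\frac{\log s_{W_2}(t)}{\log s_{W_1}(t)}\to u(x)=\frac{\log F(\rho x)}{\log F(x)}\quad\text{in probability}.\tag{6}$$
Since $C$ is not constant, $-\log F$ is strictly concave and $1<u(x)<\rho$. Moreover, $u(x)\to\rho$ as $x\to0$, because $\mathbb EC\le\bar k$, and as $x\to\infty$, by Eq. (2). Thus no constant $\beta$ makes the relations of Ref. [5] exact. The effective exponent $\log u/\log\rho$ dips below 1 and returns to 1, so departures from a plateau at both ends persist on infinite networks.

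We now derive Eq. (2). The idea is that keeping $j$ generations of the tree as thin as possible has probability $e^{-cm^j}$ and leaves an excess conductance of order $m^{-j}$, so the best choice is $m^j\asymp\sqrt x$. The proof turns this into a recursion, as in the Böttcher case of the small-value theory of branching processes [12]. The standard electrical principles and Cheeger's inequality used below can be found in Ref. [13]. The positive constants $c$ and $K$ may change from line to line.

Let $\mathcal E(f)=\sum_{\text{edges }uv}(f(u)-f(v))^2$, with bilinear form $\mathcal E(\cdot,\cdot)$, and let $\|f\|^2=\sum_vk_vf(v)^2$. Direct the tree edges towards older nodes for PA and away from the root $o$ for CM. Every node then has at least $m\ge2$ outgoing edges. A finite set $S$ spans fewer than $|S|$ edges, so its edge boundary satisfies $|\partial S|\ge|S|$, and its total degree is at most $3|\partial S|$. Cheeger's inequality gives
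$$\|f\|^2\le18\,\mathcal E(f)\qquad\text{whenever }\|f\|<\infty.\tag{7}$$
The conductance is therefore the minimum of $\mathcal E(f)$ over such $f$ with $f(o)=1$. The minimizer $h$, called the potential, satisfies $0\le h\le1$ and $\mathcal E(h,f)=\mathcal E(h)f(o)$.

The $m$-ary tree has potential $m^{-j}$ at depth $j$ and conductance $m-1$. A subtree of conductance $m-1+y$, in series with the edge to its parent, has conductance
$$\frac{m-1}{m}+g(y),\qquad g(y)=\frac{y}{m(m+y)}.$$
In particular $C\ge C_*$. For any random $X'\ge0$, $B>0$ and $\lambda\ge B^2$,
$$\mathbb Ee^{-\lambda X'}\le\mathbb Ee^{-m^2\lambda g(X')}\le e^{B^2}\,\mathbb Ee^{-\lambda X'}+e^{-B\sqrt\lambda/2}.\tag{8}$$
Indeed, $y-y^2\le m^2g(y)\le y$ for all $y\ge0$, while $m^2\lambda g(y)\ge B\sqrt\lambda/2$ for $y>B/\sqrt\lambda$.

Consider PA first. Let $T_\tau$ be the tree whose root has birth time $e^{-\tau/\theta}$, weight $w\in\{\alpha,\alpha+1\}$ and $m$ old children. Write its conductance as $m-1+X_\tau$. The root of $T_0$ has degree $m$, so $X:=X_0$ lies in $[0,1]$ and does not depend on $w$. Put $\phi(\lambda)=\mathbb Ee^{-\lambda X}$.

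The full tree is $T_\tau$ with $w=\alpha$ and an exponentially distributed $\tau$. The subtree of each child of the root of $T_0$ is $T_\tau$ with $w=\alpha+1$ and another exponential $\tau$. Writing $X'$ for the excess conductance of the latter, we have
$$\phi(\lambda)=\big(\mathbb Ee^{-\lambda g(X')}\big)^m.\tag{9}$$

The growth rules are invariant under rescaling time, so $T_\tau$ is obtained by letting $T_0$ grow until time $e^{\tau/\theta}$. Given $T_0$, its nodes receive independent numbers $\xi_v$ of new branches, with the law of a linear birth process:
$$\mathbb E[\zeta^{\xi_v}\mid T_0]=[1+(e^\tau-1)(1-\zeta)]^{-w_v}.\tag{10}$$
Here $w_v$ is the weight of $v$ at time 1, and $\alpha\le w_v\le Kk_v$. The subtree of a young child has conductance at least $(m-1)^2/m\ge1/2$, so each new branch has conductance at least $1/3$. If $h$ is the potential of $T_0$, then
$$\frac1{21}\sum_{v:\,\xi_v\ge1}h(v)^2\le X_\tau-X\le\sum_v\xi_vh(v)^2.\tag{11}$$
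For the upper bound, extend $h$ by zero. For the lower bound, let $h'$ be the potential of $T_\tau$. Its energy on $T_0$ is $\mathcal E(h)+\mathcal E(h'-h)$. By Eq. (7),
$$X_\tau-X\ge\sum_{v\in T_0}\Big[\tfrac1{18}(h'(v)-h(v))^2+\tfrac13\xi_vh'(v)^2\Big].$$
Minimizing each term over $h'(v)$ gives Eq. (11).

Let $\lambda\ge1$ and $f=\min(h,\lambda^{-1/2})$. Comparison edge by edge gives $\mathcal E(f)\le\mathcal E(h,f)\le m\lambda^{-1/2}$. By Eq. (7), $\sum_vk_v\min(1,\lambda h(v)^2)\le18m\sqrt\lambda$. Equations (10) and (11) now give
$$\mathbb E[e^{-\lambda(X_\tau-X)}\mid T_0]\ge e^{-K\tau\sqrt\lambda}\qquad(\tau\le1).$$
Averaging over an exponential $\tau$ yields
$$\mathbb Ee^{-\lambda X_\tau}\ge c\,\lambda^{-1/2}\phi(\lambda).\tag{12}$$
With Eqs. (8) and (9), this shows that $L=-\log\phi$ obeys $L(m^2\lambda)\le mL(\lambda)+K(1+\log\lambda)$. Iteration gives $L(\lambda)\le K_0\sqrt\lambda$ for some $K_0$ and all $\lambda\ge1$. Fix $B=2K_0+2$, so that
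$$e^{-B\sqrt\lambda/2}\le\lambda^{-1/2}\phi(\lambda).\tag{13}$$

Next we reverse Eq. (12) for large $\lambda$. By Eq. (13), only the event $X\le B/\sqrt\lambda$ needs attention. The outgoing edges from the root generate an $m$-ary tree, with potential $h_*$. On this tree,
$$\sum_v(h(v)-h_*(v))^2\le18\,\mathcal E(h-h_*)=18\,[\mathcal E(h)-(m-1)]\le18X.$$
So at most $72Xm^{2j}$ of its $m^j$ nodes at depth $j$ have $h<m^{-j}/2$. Take the largest $j$ with $m^j\le\sqrt\lambda/(144B)$. Then at least $m^j/2\ge c\sqrt\lambda$ nodes have $h\ge\lambda^{-1/2}$.

Each of these nodes receives a new branch with probability at least $1-e^{-\alpha\tau}$. By Eq. (11),
$$\mathbb E[e^{-\lambda(X_\tau-X)}\mid T_0]\le e^{-c\sqrt\lambda\,\min(\tau,1)}.$$
The average of this over an exponential $\tau$ is at most $K\lambda^{-1/2}$. Hence Eq. (12) holds with $\asymp$, for both values of $w$. Using Eqs. (8), (9) and (13), we obtain
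$$\phi(m^2\lambda)\asymp\big[\lambda^{-1/2}\phi(\lambda)\big]^m,\qquad\mathbb Ee^{-\lambda(C-C_*)}\asymp\lambda^{-1/2}\phi(\lambda).\tag{14}$$

To solve the recursion, set $H(\lambda)=L(\lambda)+\frac{m}{2(m-1)}\log\lambda$. Then
$$H(m^2\lambda)=mH(\lambda)+O(1)\qquad(\lambda\ge1).\tag{15}$$
Thus $G(\lambda)=\lim_jm^{-j}H(m^{2j}\lambda)$ exists, $G(m^2\lambda)=mG(\lambda)$, and $H=G+O(1)$. Since $H\to\infty$, $G$ is positive for large $\lambda$, and hence everywhere. It is also the limit of the concave functions $m^{-j}L(m^{2j}\lambda)$, so it is locally Lipschitz. The second relation in Eq. (14), at $\lambda=x/\bar k$, is Eq. (2) with $\Phi(\log x)=G(x/\bar k)/\sqrt x$.

For CM, let $m-1+X$ be the conductance of the subtree of a non-root node. Put $\phi(\lambda)=\mathbb Ee^{-\lambda X}$ and $\psi(\lambda)=\mathbb Ee^{-\lambda g(X)}$. Such a node has at least $m$ children, and exactly $m$ with positive probability. The same holds for the root with $m+1$ in place of $m$. Therefore
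$$\phi\asymp\psi^m,\qquad\mathbb Ee^{-\lambda(C-C_*)}\asymp\psi(\lambda)^{m+1}.$$
The left inequality in Eq. (8) again gives $-\log\phi\le K_0\sqrt\lambda$. The right one, with Eq. (13), then gives $\psi(m^2\lambda)\asymp\phi(\lambda)$. So $H=-\log\phi$ satisfies Eq. (15).

Almost surely some node of the subtree has more than $m$ children, so $X>0$ and $H\to\infty$. Equation (2) follows with $\sigma=0$ and $\Phi(\log x)=(1+1/m)G(x/\bar k)/\sqrt x$.

We turn to Eq. (3). Its proof rests on four properties of the finite network: a spectral gap, a lower bound on local conductances, a formula for avoidance probabilities, and a quantitative comparison with the tree. Each holds with probability tending to one. Write $\Lambda=\log N$, $V=\sum_vk_v$ and $\bar f=V^{-1}\sum_vk_vf(v)$. We may assume $V=\bar kN(1+O(N^{-c}))$, which for CM is the Marcinkiewicz–Zygmund law.

The first property is
$$\|f-\bar f\|^2\le K\,\mathcal E(f)\quad\text{for all }f.\tag{16}$$
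Expansion of this kind goes back to Ref. [14], and we give short proofs for the present models. By Cheeger's inequality, it suffices to show that the size of every cut is at least $c$ times the total degree of one of its sides. Let $\eta>0$ be a small constant.

For PA, a set $S$ has total degree at most $2m|S|+|\partial S|$. So it suffices to exclude $|\partial S|\le\ell:=\lfloor\eta j\rfloor$ when $|S|=j\le N/2$. If $\ell=0$, connectedness does this. Otherwise fix $S$ and choose $\ell$ edges that are allowed to cross the cut.

Suppose that no other edge has crossed so far, and that node $n$ is the $i$-th node on its side. The older nodes on its side have total weight at most $(m+\alpha)(i+\ell)$, out of at least $(m+\alpha)(n-3)$. An edge from $n$ thus stays on its side with probability at most $(i+\ell)/\max(n-3,1)$. Each of these bounds is at least $\ell/N$, so the expected number of offending sets is at most
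$$\binom Nj\binom{mN}{\ell}\Big(\frac N\ell\Big)^{\ell}\left[\frac{(j+\ell)!\,(N-j+\ell)!}{\ell!^2\,(N-3)!}\right]^m\le\binom Nj^{1-m}\Big(\frac{emN}{\ell}\Big)^{(5m+2)\ell}\le\Big(\frac jN\Big)^{j/2}.$$
The sum over $j$ tends to zero.

For CM, consider sets of total degree $y\le V/2$, and put $Q=y\log\frac Vy+(V-y)\log\frac V{V-y}$. They contain at most $y/3$ of the $N\le V/3$ nodes, so there are at most $e^{Q/3}$ of them. Exactly $\ell$ edges leave a given one with probability at most
$$\binom y\ell\binom{V/2}{(y-\ell)/2}\Big/\binom V{y-\ell}\le\binom y\ell\binom V{y-\ell}^{-1/2}.$$
For $\ell\le\eta y$, Stirling's formula gives $\binom V{y-\ell}\ge e^{(1-\eta)Q}/(Ky)$. The expected number of offending sets is then at most $Kye^{-Q/7}\le Ky(y/V)^{y/7}$. The sum over $y$ tends to zero, which proves Eq. (16).

The second property concerns local conductances. Put $D=\Lambda^{10}$ and $r=\lceil\Lambda^{1/10}\rceil$, and call a node *light* if its degree is at most $D$. Let $I_j(v)$ be the set of nodes joined to $v$ by a path of fewer than $j$ edges whose nodes are all light. Then $|I_j(v)|\le D^j$. For a set $A$ of light nodes, put $I(A)=\bigcup_{v\in A}I_r(v)$, and let $\hat C_A$ be the conductance between $A$ and the complement of $I(A)$.

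Call $v$ *bad* if $I_{r^2}(v)$ spans a cycle or, for PA, contains node 1. Loops and double edges count as cycles. Call $v$ *good* if it is not bad and $k_v\le\Lambda^2$.

There are at most $e^{\Lambda^{1/4}}$ bad nodes. Indeed, for PA a given edge of node $n$ attaches to a given, currently light, node $n'$ with conditional probability at most $KD/n\le KD/\sqrt{nn'}$. The expected number of light cycles of length $\ell$ is thus at most $(KD\Lambda)^\ell$. For CM it is at most $[ND^2/(V-2\ell)]^\ell\le D^{2\ell}$. Only $\ell\le2r^2$ matters, and a given node lies in $I_{r^2}(v)$ for at most $D^{r^2}$ nodes $v$. The expected number of bad nodes is $e^{O(r^2\log\Lambda)}$, and Markov's inequality applies.

For sets $A$ of good nodes of bounded size, we claim that
$$\hat C_A\ge C_*,\qquad\text{and}\qquad\hat C_A\ge C_*+c\ \text{ if }|A|\ge2.\tag{17}$$
Each component of $I(A)$ lies in $I_{r^2}(v)$ for some $v\in A$, so $I(A)$ spans a forest. Send a unit flow from $v\in A$ until it leaves $I(A)$. For PA, split it equally among the $m$ outgoing edges at every node. For CM, split it equally among $m+1$ edges at $v$ and among $m$ onward edges at later nodes. A geometric sum shows that its energy is at most $1/C_*$.

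The flows from two different nodes $v,v'$ have divergences differing by 1 at $v$, and together they use at most $2m+2$ edges there. Their difference thus has energy at least $1/(2m+2)$. By the parallelogram law, their average has energy at most $1/C_*-1/(8m+8)$. Thomson's principle gives Eq. (17).

The third property links $\hat C_A$ to the walk. Let $A$ consist of a bounded number of nodes of degree at most $\Lambda^2$, in the network or in the tree. Then $\hat C_A\le K\Lambda^2$. We first show that
$$\mathcal E(f)\ge\hat C_A-O(\Lambda^{-2})\quad\text{if }f=1\text{ on }A\text{ and }\|f\|^2\le K\mathcal E(f).\tag{18}$$
Let $h$ be the potential equal to 1 on $A$ and 0 off $I(A)$. The current absorbed at $y\notin I(A)$ is $J(y)=\sum_{v\sim y}h(v)$, counted with edge multiplicity, and $\sum_yJ(y)=\hat C_A$. If $y$ is not light, then $J(y)/k_y\le K\Lambda^2/D$.

If $y$ is light, its neighbours in $I(A)$ are at least $r-1$ steps from $A$ within $I(A)$. Functions supported on $I(A)$ satisfy $\|f\|^2\le K\mathcal E(f)$. This is Eq. (7) on the tree. On the network it follows from Eq. (16), since $I(A)$ has total degree $N^{o(1)}$. By the Perron–Frobenius theorem, the transition matrix killed outside $I(A)$ has norm at most $e^{-c}$. Its $n$-step probability of being in $A$ is therefore at most $K\Lambda e^{-cn}$. Summing over $n\ge r-1$ gives $h\le K\Lambda e^{-cr}$ at the neighbours of $y$, so again $J(y)/k_y\le K\Lambda^2/D$.

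Consequently $\sum_yJ(y)^2/k_y\le K\Lambda^{-6}$, and Eq. (18) follows from
$$0\le\mathcal E(f-h)=\mathcal E(f)-\hat C_A+2\sum_yJ(y)f(y)\le\mathcal E(f)-\hat C_A+K\Lambda^{-3}\sqrt{\mathcal E(f)}.$$

On the network, let $\omega_A$ be the minimum of $\mathcal E(f)/\|f\|^2$ over nonzero $f$ vanishing on $A$. Let $f_A\ge0$ be a minimizer with $\bar f_A=1$. Then
$$V\omega_A=\hat C_A+O(\Lambda^{-2}),\qquad C=\hat C_o+O(\Lambda^{-2})\ \text{ on the tree if }k_o\le\Lambda^2.\tag{19}$$
The upper bounds come from the test functions $1-h$ and $h$. For the lower bounds, apply Eq. (18) to $1-f_A$, noting that $\|f_A\|^2\le V+K\mathcal E(f_A)$, and to the potential of the tree.

Now let a walker jump at rate 1 in continuous time, starting from the stationary law $k_v/V$. For any nonempty proper set $A$, the probability $p_A(t)$ that it avoids $A$ up to time $t$ obeys the Aldous–Brown bounds [15]
$$(1-K\omega_A)\,e^{-\omega_At}\le p_A(t)\le e^{-\omega_At}.\tag{20}$$
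Indeed, the spectral expansion of $p_A$ has nonnegative coefficients with sum at most 1. The coefficient belonging to $f_A$ is $1-\|f_A-1\|^2/\|f_A\|^2\ge1-K\omega_A$. Taking $t=0$ also shows that $\omega_v\ge ck_v/N$ for every node $v$.

The fourth property is the comparison with the tree. Set $\hat C_v=k_v$ when $v$ is not light. For any deterministic function $\varphi$ with values in $[0,1]$, which may depend on $N$, with probability tending to one
$$\Big|\frac1N\sum_v\varphi(k_v,\hat C_v)-\mathbb E\varphi(k_o,\hat C_o)\Big|\le e^{-\Lambda^{3/5}}.\tag{21}$$
By Chebyshev's inequality, it suffices to couple the values $(k,\hat C)$ at two independent uniform nodes with those of two independent trees, with failure probability $O(e^{-\Lambda^{2/3}/2})$.

For CM, condition on the degrees. We may assume that each degree $k\le D$ has frequency within $N^{-1/3}$ of $P(k)$. Exploring the two sets $I(v)$ and their incident edges takes $N^{o(1)}$ pairings. Each pairing meets a previously seen light node with probability at most $N^{-1+o(1)}$. If all degrees above $D$ are lumped together, the degree it finds has a law within $N^{-c}$ of $kP(k)/\bar k$. These data determine $\hat C_v$ for light $v$, since all nodes outside $I(v)$ are grounded. This proves Eq. (21) for $\varphi$ vanishing on $k>D$. The part of $\varphi$ on $k>D$ depends only on the independent degrees, so Chebyshev's inequality applies to it directly.

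For PA, let $R$ consist of the two roots, their sets $I$, and all neighbours of these sets. The *record* lists the roots and every edge pointing into $R$, with its head, its tail and its rank among the $m$ edges of that tail. It determines both pairs $(k,\hat C)$. In the trees, rank the outgoing edges of each node at random, and give a node born at $b$ the label $\lceil Nb\rceil$. Call a tree record *regular* if it has at most $N^{1/10}$ nodes, with distinct labels above $N^{9/10}$.

A tree record is irregular with probability $O(e^{-\Lambda^{2/3}/2})$, for the following reasons.

- The roots and old nodes in $R$ use at most $2D^{r+1}$ uniform variables. These all exceed $e^{-\Lambda^{2/3}}$, except with probability at most $2D^{r+1}e^{-\Lambda^{2/3}}$. All birth times then exceed $b_*=\exp[-(r+1)\Lambda^{2/3}/(1-\theta)]=N^{-o(1)}$.
- A node born after $b_*$ has on average at most $(\alpha+1)b_*^{-\theta}$ young children. So the size bound fails with additional probability at most $N^{-1/10+o(1)}$.
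- Until one of these bounds fails, each new birth time has conditional density at most $KN^{1/10}/b_*$ on $[b_*,1]$. So two labels coincide with additional probability at most $N^{-7/10+o(1)}$.

The probability of a regular record can be computed on both sides. Write $(w)_i=w(w+1)\cdots(w+i-1)$. In the tree, a node of weight $w$ born at $b$ has its young children at $s_1<\dots<s_i$ with density $(w)_i\,b^{\theta w}\prod_l\theta s_l^{\theta-1}$. The rank of each such edge has probability $1/m$. An old child of a node born at $s$ has birth density $(\alpha\theta/m)\,b^{-\theta}s^{\theta-1}$. Multiplying, the record has density
$$\prod_{v\in R}(\alpha)_{i_v}\,b_v^{\alpha\theta}\ \prod_{e\text{ listed}}\frac\theta m\,b_e^{\theta-1},\tag{22}$$
where $i_v$ is the in-degree of $v$ and $b_e$ is the birth time of the tail of $e$. If the record has $M$ nodes, its probability is $N^{-M}$ times Eq. (22) evaluated at $b=\text{label}/N$, with relative error $O(N^{-7/10})$.

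In the network, the same record occurs exactly when the roots are as listed and the edges into $R$ are those listed. An edge $e$ of node $n$ sees total weight $Z_e=mn/\theta+O(1)$. The roots contribute $N^{-2}$, and the $M-2$ listed edges contribute $\prod_v(\alpha)_{i_v}\prod_eZ_e^{-1}$.

Every other edge contributes $1-w_e/Z_e$, where $w_e$ is the current weight of the nodes of $R$ older than its tail. This weight is determined by the record, is $O(N^{1/10})$, and vanishes for $n\le N^{9/10}$. So these factors multiply to $\exp[-\sum_ew_e/Z_e+O(N^{-7/10})]$, with the sum over all edges. The sum of $1/Z_e$ from node $n$ onwards is $\theta\log(N/n)+O(1/n)$. Each node of $R$ therefore gives a factor $b_v^{\alpha\theta}$, and each listed edge gives $b_e^\theta$. The result is again $N^{-M}$ times Eq. (22), with relative error $O(N^{-7/10})$. Summing over regular records gives the coupling and proves Eq. (21).

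The four properties are now combined by the method of factorial moments, with clusters treated as in Ref. [10]. If $x\to0$, Eq. (3) follows from $s_W\ge1-x-W/N$. Passing to subsequences, we may thus assume that $x$ and $\mu$ are bounded away from zero. Since $e^{-x}\le F(x)\le e^{-ax}$, we have $x=O(\Lambda)$. We shall use
$$e^{-ax}\le e^{K\sqrt x}F(x),\qquad e^{\Lambda^{1/4}-cx}=o(\mu)\ \text{ for every fixed }c>0.\tag{23}$$
The first estimate follows from Eq. (2). For the second, $\mu=N^{1-o(1)}$ if $x\le\sqrt\Lambda$, and otherwise the left side tends to zero.

Start with $W$ stationary walkers in continuous time. Since $\omega_v\ge ck_v/N$, the expected number of unvisited nodes that are not good is at most
$$e^{\Lambda^{1/4}-cx}+Ne^{-cx\Lambda^2}=o(\mu).$$
For sets $A$ of good nodes of bounded size, $W\omega_A\to0$. Equations (19) and (20) then give, uniformly in $A$,
$$\mathbb P(A\text{ is unvisited})=p_A(t)^W=(1+o(1))\,e^{-x\hat C_A/\bar k}.\tag{24}$$

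Apply Eq. (21) to $\varphi=\mathbf 1_{\{k\le\Lambda^2\}}\min(1,e^{ax-x\hat C/\bar k})$. On the tree, $\hat C_o\ge C\ge C_*$, and $C\ge k_o/18$ by Eq. (7). Equations (19) and (23) therefore give
$$\mathbb E\varphi=(1+o(1))\,e^{ax}F(x)\ge e^{-K\sqrt\Lambda}.$$
This dominates both the error in Eq. (21) and the fraction of bad nodes. With Eq. (17), we conclude that
$$\sum_{v\text{ good}}e^{-x\hat C_v/\bar k}=(1+o(1))\,\mu.\tag{25}$$

Call two good nodes *close* if their sets $I$ meet or are adjacent. Each node is close to at most $D^{2r}$ nodes. Closeness splits a set $A$ into connected clusters, and $\hat C_A$ is the sum of their conductances. By Eqs. (17) and (23), the sum of $e^{-x\hat C_A/\bar k}$ over all clusters of a fixed size at least two is at most
$$ND^{Kr}e^{-(a+c)x}\le K\mu D^{Kr}e^{-cx/2}=o(\mu^2).$$

Fix $q\ge1$ and sum Eq. (24) over ordered $q$-tuples of distinct good nodes. By the last bound and Eq. (25), tuples containing a close pair contribute $o(\mu^q)$. The other tuples give the $q$-th power of Eq. (25), apart from omitted terms totalling at most $K\mu^{q-1}D^{2r}e^{-ax}=o(\mu^q)$.

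The $q$-th factorial moment of the number of unvisited good nodes is thus $(1+o(1))\mu^q$. If $\mu\to\infty$, the cases $q=1,2$ give concentration. If $\mu\to\mu_0$, the moments give the Poisson law. This proves Eq. (3) for stationary walkers in continuous time.

It remains to remove these two restrictions. Since $|(\log F)'|\le\mathbb EC/\bar k\le1$, changing $t$ by $o(N/W)$ changes $\mu$ by a factor $1+o(1)$. By Eq. (16), after time $\Lambda^2$ the walkers are jointly within total variation distance $W\sqrt V e^{-c\Lambda^2}=o(1)$ of independent stationary walkers. So Eq. (3) holds, from any starting nodes, for the nodes missed during $[\Lambda^2,t]$.

From these we must subtract the nodes seen during $[0,\Lambda^2]$. With probability tending to one, at most $N^{1-\epsilon/2}$ nodes are seen in that interval. Condition on the paths up to time $\Lambda^2$, and couple with stationary walkers at time $2\Lambda^2$. By Eqs. (17), (23) and (24), the expected number of these early nodes that the stationary walkers miss during $[2\Lambda^2,t]$ is at most $KN^{1-\epsilon/2}e^{-ax}+o(\mu)=o(\mu)$. The subtraction is therefore negligible.

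Finally, $t\ge cN^\epsilon$. With probability at least $1-2We^{-ct^{1/3}}$, every continuous-time walker makes its $t$-th jump between the times $t-t^{2/3}$ and $t+t^{2/3}$. The discrete-time count of unvisited nodes lies between the counts at these two times, and $t^{2/3}=o(N/W)$. This completes the proof of Eq. (3).

In summary, the collapse in $x=Wt/N$ observed by Kumar and Santhanam is asymptotically exact on these networks, up to the cover time and for as many as $N^{1-\epsilon}$ walkers. The scaling function is the Laplace transform of a tree conductance. It contains a stretched exponential factor of exponent $1/2$, which multiplies an ordinary exponential and comes from rare nodes with unusually thin neighbourhoods. The same nodes shift the cover time by order $N\sqrt{\log N}/W$.

Some questions remain open. The function $\Phi$ is given by a convergent limit, but we have no closed form for it and have not shown that it is non-constant. The results are asymptotic and have not been compared numerically with the data of Ref. [5]. They also do not cover trees or networks with long chains of degree-two nodes, where Eq. (16) fails and a different argument is needed.

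---

[1] N. Masuda, M. A. Porter and R. Lambiotte, Phys. Rep. **716**, 1 (2017).

[2] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (University of California Press, 1951).

[3] H. Larralde, P. Trunfio, S. Havlin, H. E. Stanley and G. H. Weiss, Phys. Rev. A **45**, 7128 (1992).

[4] C. De Bacco, S. N. Majumdar and P. Sollich, J. Phys. A **48**, 205004 (2015).

[5] A. Kumar and M. S. Santhanam, *Distinct nodes visited by random walkers on scale-free networks*, arXiv:1501.01246.

[6] S. Dereich, arXiv:2403.14787.

[7] C. Cooper and A. Frieze, J. Combin. Theory Ser. B **97**, 269 (2007).

[8] M. Abdullah, C. Cooper and A. Frieze, Discrete Math. **312**, 3146 (2012).

[9] O. Angel, C. Goldschmidt and P. Michaeli, arXiv:2611.18353.

[10] L. Hartung and A. Klippel, arXiv:2610.26363.

[11] N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Ann. Probab. **42**, 1 (2014).

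[12] J. D. Biggins and N. H. Bingham, Adv. Appl. Probab. **25**, 757 (1993); P. Mörters and M. Ortgiese, arXiv:0710.3493.

[13] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chapters 2 and 6.

[14] M. Mihail, C. Papadimitriou and A. Saberi, J. Comput. Syst. Sci. **72**, 239 (2006); C. Gkantsidis, M. Mihail and A. Saberi, in *Proceedings of ACM SIGMETRICS* (2003).

[15] D. J. Aldous and M. Brown, in *Stochastic Inequalities*, IMS Lecture Notes **22**, 1 (1992).
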